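\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LC}{\mathbb C}
\newcommand{\LH}{\mathbb H}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}

\title[Heegaard Floer homology and planar graphs]
{On the Heegaard Floer homology of three-manifolds presented by planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed, oriented three-manifold is described by a planar graph with signed edges and weighted vertices. We show that such a description gives a spectral sequence converging to $HF^-$, whose $E^2$ term is the lattice homology of one explicit integer matrix. When the edges are positive and the matrix is positive definite, we compute all correction terms and decide when the manifold is an $L$-space. The graph may have any number of cycles and of negative weights.
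\end{abstract}

\maketitle

\section{Introduction}

A finite loopless graph $G$ in the plane, with a sign on each edge and an integer $m_v$ at each vertex $v$, describes a closed, oriented three-manifold $Y(G,m)$. One draws an $m_v$-framed unknot around each vertex, and performs a full twist of the given sign on each pair of strands joined by an edge. Polyak observed that every closed, connected, oriented three-manifold arises in this way (see~\cite{Agol}; we include a proof). Our aim is to relate the Heegaard Floer homology of $Y(G,m)$ to a quadratic form read off from the graph.

Such a relation is known for two families. For the branched double cover of a non-split alternating link, Ozsv\'ath and Szab\'o~\cite{OSDouble} showed that the Floer homology is as small as possible, and that its gradings are given by the shortest characteristic vectors of the Goeritz form. For a plumbing along a tree, their work~\cite{OSPlumb} led to N\'emethi's lattice homology~\cite{NemLattice}. Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS} found a spectral sequence from that theory to $HF^-$, and Zemke~\cite{ZemLattice} proved the two theories isomorphic. The first family consists of $L$-spaces and the second of graph manifolds. We show that the spectral sequence exists for all three-manifolds.

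Take one variable $x_v$ for each vertex and two variables $p_e,q_e$ for each negative edge. Orient the edges arbitrarily, and put $\delta_e=x_u-x_v$ for $e=uv$. Let $\Lambda=\Lambda(G,m)$ be the symmetric matrix of the quadratic form
\begin{equation}\label{eq:form}
\sum_v m_vx_v^2+\sum_{e}\delta_e^2+
\sum_{e\ \mathrm{negative}}\big(2\delta_ep_e+p_e^2-2p_eq_e+2q_e^2\big),
\end{equation}
and let $\ell$ be its size. The lattice homology $\LH(\Lambda)$ is defined from this matrix alone, by formula~\eqref{eq:boundary} below. We work over $\F=\Z/2\Z$, complete $HF^-$ over $\F[[U]]$, and place the generator of $HF^-(S^3)$ in degree zero.

\begin{theorem}\label{thm:main}
Every closed, connected, oriented three-manifold $Y$ has the form $Y(G,m)$. For each such presentation, there is a spectral sequence of $\F[[U]]$-modules with $E^2=\LH(\Lambda(G,m))$, converging to $HF^-(Y)$.
\end{theorem}

A chain-level statement is given in Theorem~\ref{thm:model}. The proof exhibits $Y$ as an integral surgery, with linking matrix $\Lambda$, on an $L$-space link.

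Call $G$ \emph{positive} if all its edges are positive; the weights $m_v$ remain arbitrary. In this case the higher differentials are constrained by a vanishing line, and we obtain exact results. Recall that $K\in\Z^\ell$ is \emph{characteristic} if $K_i\equiv\Lambda_{ii}\pmod 2$ for all $i$. When $\Lambda$ is non-singular, the $\mathrm{Spin}^c$ structures on $Y(G,m)$ are the classes of characteristic vectors modulo $2\Lambda\Z^\ell$, and we write $K^2=K\cdot\Lambda^{-1}K$.

\begin{theorem}\label{thm:sharp}
Let $G$ be positive and $\Lambda$ positive definite, and put $Y=Y(G,m)$. For every $\mathrm{Spin}^c$ structure $\mathfrak s$,
\begin{equation}\label{eq:sharp}
d(Y,\mathfrak s)=\min_{K\in\mathfrak s}\frac{K^2-\ell}{4},
\end{equation}
and $\HFa(Y,\mathfrak s)$ vanishes in all degrees below $d(Y,\mathfrak s)$.
\end{theorem}

Write $\one_A$ for the indicator vector of a set $A$ of indices. Call a characteristic vector $K$ \emph{stable} if
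\[
K\cdot \one_A<\Lambda(\one_A,\one_A)\ \text{ for all }A\neq\emptyset,
\qquad
K\cdot x+\Lambda(x,x)\geq0\ \text{ for all }x\in\Z_{\geq0}^\ell .
\]
A stable vector satisfies $-\Lambda_{ii}\leq K_i<\Lambda_{ii}$, so there are finitely many.

\begin{theorem}\label{thm:Lspace}
Under the hypotheses of Theorem~\ref{thm:sharp}, let $N$ be the number of stable vectors. Then
\[
\det\Lambda\leq N\leq\dim\HFa(Y),
\]
and $Y$ is an $L$-space if and only if $N=\det\Lambda$.
\end{theorem}

For non-negative weights on the boundary of a single face, these two theorems reduce to the results of~\cite{OSDouble} on alternating links. For trees, they give new proofs of results which follow from~\cite{NemLspace,ZemLattice}. With few negative weights we can drop definiteness and compute the whole group.

\begin{theorem}\label{thm:two}
Let $G$ be positive and $\Lambda$ non-singular, and suppose that at most two of the $m_v$ are negative. Then $HF^-(Y(G,m))\cong\LH(\Lambda)$ as graded $\F[[U]]$-modules.
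\end{theorem}

These results apply to many branched double covers. Suppose that a connected diagram of a link $J$ becomes alternating after changing some crossings on the boundary of one region $r$. Let $G$ be the checkerboard graph containing $r$, with $r$ deleted, and let $m_v$ be the signed number of crossings between $v$ and $r$. The usual surgery diagram for the branched double cover (see~\cite[\S3]{OSUnknot}) identifies $\Sigma(J)$, up to orientation, with $Y(G,m)$. Here $G$ is positive and $\Lambda$ is the Goeritz form. If only one crossing is changed, at most one weight is negative. Thus:

\begin{cor}
If $J$ is almost alternating and $\det J\neq0$, then for one orientation of $\Sigma(J)$, the graded module $HF^-(\Sigma(J))$ is the lattice homology of a Goeritz form of $J$.
\end{cor}

\subsection{Further remarks and speculation}
The problem of describing Heegaard Floer homology combinatorially was raised in~\cite{OSDouble}, and algorithms are now available~\cite{SW,MOT}. One would still like a formula as simple as lattice homology that is valid for every three-manifold. Theorem~\ref{thm:main} falls short of this, since we do not compute the higher differentials. We do not expect them to vanish in general, as $HF^\infty$ depends on the triple cup product. They may vanish under the hypotheses of Theorem~\ref{thm:sharp}, but we have not proved this. It would also be interesting to construct a taut foliation directly from two stable vectors in the same $\mathrm{Spin}^c$ structure.

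\subsection{Organization}
Section~\ref{sec:moves} sets up the surgery diagrams and shows that they give all three-manifolds. Section~\ref{sec:nonneg} treats non-negative weights, and deduces a statement about large surgeries for all graphs. Section~\ref{sec:lattice} is combinatorial, and contains the vanishing line. The spectral sequence is constructed in Section~\ref{sec:ss}, and the theorems on positive graphs are proved in Section~\ref{sec:positive}.

\subsection{Attributions}
The $L$-space property in Section~\ref{sec:nonneg} is due to Agol~\cite{Agol}, who adapted the induction in~\cite{OSDouble} to chainmail links and their augmentations. The use of graph orientations to find shortest characteristic vectors follows Greene~\cite{Greene}. The passage from the link surgery formula to a lattice follows~\cite{OSS,GN}. The arguments with submodular functions draw on discrete convex analysis~\cite{Murota} and on N\'emethi's use of Laufer sequences. A vanishing theorem in the spirit of Proposition~\ref{prop:line} is known for curve singularities~\cite{KNS}.

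\section{Graph moves and surgeries}\label{sec:moves}

Let $G\subset\R^2\subset S^3$; for the moment we allow loops. Thicken the vertices to disjoint disks $D_v$ in the plane, and let $U_v=\partial D_v$, oriented counterclockwise. For an edge $e=uv$, let $c_e$ be the boundary of a thin vertical disk containing the arc $e$ and reaching slightly into $D_u$ and $D_v$. If $u\neq v$, then $c_e$ links $U_u$ and $U_v$ once each, with opposite signs.

Given $\gamma_e\in\Q\cup\{\infty\}$ for each edge, let $Y(G,m,\gamma)$ be the result of $m_v$-surgery on each $U_v$ and $(-1/\gamma_e)$-surgery on each $c_e$. We call $\gamma_e$ the \emph{conductance} of $e$. By definition, $Y(G,m)$ is the case in which $\gamma_e=\pm1$ is the sign of $e$.

\begin{lemma}\label{lem:moves}
The following operations preserve $Y(G,m,\gamma)$.
\begin{enumerate}
\item Deleting an edge of conductance $0$, or a loop of conductance $1$.
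\item Contracting a non-loop edge of conductance $\infty$, and adding the weights of its ends.
\item Replacing two edges of conductances $1$ and $\gamma$, which bound an empty bigon, by one edge of conductance $1+\gamma$.
\item Replacing two edges of conductances $1$ and $\gamma$, which meet at a bivalent vertex of weight $0$, by one edge of conductance $(1+1/\gamma)^{-1}$.
\item Deleting a leaf of weight $0$ together with its edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a component can be erased together with a $0$-framed meridian. This gives (5).

In (1), conductance $0$ means no surgery. For a loop $e$ at $v$, close up $e$ by a chord of $D_v$, and choose a sphere which contains $c_e$ and meets the plane in this closed curve. The sphere meets the other components only in two points of $U_v$, on the same side of $c_e$. So $c_e$ is a split unknot, and can be blown down.

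In (2), slide $U_v$ over $U_u$ along a band following $e$. Then $c_e$ is a $0$-framed meridian of $U_u$, and we erase the pair.

In (3), the two circles are parallel with respect to their $0$-framings. Surgery on the first twists along the annulus between them, and so changes the slope $\mu-\gamma\lambda$ on the second to $\mu-(\gamma+1)\lambda$.

In (4), slide the circle of conductance $\gamma$ over the other one, across the disk of the bivalent vertex. The surgery coefficients add, and the remaining pair can be erased.
\end{proof}

The next result is Polyak's; compare~\cite{MP}.

\begin{prop}\label{prop:all}
Every closed, connected, oriented three-manifold $Y$ is $Y(G,m)$ for some signed planar graph $G$ and some $m$.
\end{prop}

\begin{proof}
Suppose that $Y$ has a Heegaard splitting of genus $n\geq1$. Take long, parallel, horizontal strips $D_1,\dots,D_n$ in the plane, and perform $0$-surgery on their boundaries $U_i$. Let $t$ be the coordinate along the strips. The vertical plane at time $t$, together with $\infty$, is a sphere meeting each $U_i$ twice. It closes up, by one annulus in each surgery torus, to a Heegaard surface $\Sigma_t$ for $\#^nS^1\times S^2$. These surfaces are disjoint and parallel. On $\Sigma_t$ consider:
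\begin{itemize}
\item a meridian $a_i$ of $U_i$;
\item the circle $c_i$ around the adjacent strands of $U_i$ and $U_{i+1}$;
\item the curve $b_i$ which crosses $D_i$ and returns through the $i$th annulus.
\end{itemize}
Twists about these curves generate the mapping class group~\cite{Lickorish}. Hence $Y$ is obtained by surgeries on finitely many such curves, at distinct times, with coefficients $\pm1$ relative to the surface framing.

Cut $D_i$ at the times $t_1<\dots<t_k$ at which a curve $b_i$ occurs. Regard the pieces as vertices $v_0,\dots,v_k$ of weight $0$. Join $v_{j-1}$ to $v_j$ by a short edge $e_j$, whose conductance is the surgery coefficient at time $t_j$. Each curve $c_i$ is the circle of an edge between consecutive rows. Each $a_i$ is a $(\pm1)$-framed meridian of a vertex, and blowing it down changes only a weight. We have thus described a manifold $Y(G,m)$.

To identify it with $Y$, keep the curves $a_i$. In each row, slide $U_{v_1}$ over $U_{v_0}$, then $U_{v_2}$ over the result, and so on, using planar bands along the $e_j$. This gives nested planar curves $U'_0,\dots,U'_k=U_i$, where $U'_{j-1}$ runs parallel to the part of $U_i$ before time $t_j$. The circle $c_{e_j}$ is now a meridian of $U'_{j-1}$, and blowing it down gives $U'_{j-1}$ the framing $\gamma_{e_j}$. The curves $a_i$ and $c_i$ encircle all the parallel strands together.

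Finally, for $j=k,k-1,\dots,1$ in turn, consider the planar strip between $U'_{j-1}$ and $U_i$ before time $t_j$, together with part of a meridional disk of the surgery torus. Their union is a disk whose interior misses the other curves. Pushing across it takes $U'_{j-1}$ to $b_i\subset\Sigma_{t_j}$, and takes the planar framing to the surface framing.
\end{proof}

We now define the link to which the surgery formula will be applied. Let $G$ be loopless and signed. Give \emph{every} $c_e$ the framing $-1$. For each negative edge, add a $0$-framed parallel copy $P_e$ of $c_e$ and a meridian $Q_e$ of $P_e$. Blow down all the $c_e$, and let $L(G)$ be the link formed by the $U_v$, $P_e$ and $Q_e$.

Give $U_v$ the framing $\deg v+m_v$, and give $P_e$ and $Q_e$ arbitrary framings $n_e$ and $n'_e$. By a slam-dunk and Lemma~\ref{lem:moves}(3), the resulting manifold is $Y(G,m,\gamma)$. Here $\gamma_e=1$ on positive edges, and on negative edges
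\begin{equation}\label{eq:gadget}
\gamma_e=1-\frac{1}{n_e-1/n'_e}.
\end{equation}
For $(n_e,n_e')=(1,2)$ this equals $-1$. So $Y(G,m)$ is an integral surgery on $L(G)$. With suitable orientations of $P_e$ and $Q_e$, its linking matrix is~\eqref{eq:form}.

\section{Non-negative weights}\label{sec:nonneg}

Suppose that $Y$ is surgery on a link in $S^3$ with a positive definite linking matrix of size $\ell$. By~\cite[Theorem 9.6]{OSAbs},
\begin{equation}\label{eq:ineq}
4d(Y,\mathfrak s)\leq K^2-\ell\qquad\text{for all }K\in\mathfrak s .
\end{equation}
We call the framed link \emph{sharp} if~\eqref{eq:sharp} holds for all $\mathfrak s$.

\begin{prop}\label{prop:nonneg}
Let $G$ be positive, with all $m_v\geq0$ and $\Lambda$ non-singular. Then $Y(G,m)$ is an $L$-space, and the framed link $L(G)$ is sharp.
\end{prop}

\begin{proof}
Non-singularity means that each component of $G$ contains a vertex of positive weight. We prove the first claim by induction on the number of edges. With no edges, $Y(G,m)$ is a connected sum of lens spaces. By Lemma~\ref{lem:moves}, we may delete loops and leaves of weight zero. Now choose an edge $e$ lying on a cycle if there is one, and any edge otherwise. Then both $G-e$ and $G/e$ have non-singular matrices. The conductances $0,1,\infty$ on $e$ give a surgery triad, and
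\[
\det\Lambda(G)=\det\Lambda(G-e)+\det\Lambda(G/e).
\]
The surgery exact sequence gives $\dim\HFa(Y(G,m))\leq\det\Lambda(G)$, as required.

For the second claim, add a vertex $r$, joined to each $v$ by $m_v$ edges. Let $E$ be the edge set of this enlarged graph. Represent $Y=Y(G,m)$ by the $0$-framed curves $U_v$ and the $(-1)$-framed curves $c_e$, $e\in E$, where $c_e$ is a meridian of $U_v$ if $e=rv$. Let $M$ be the incidence matrix $M_{ve}=\lk(U_v,c_e)$, so that $\Lambda=MM^T$.

Let $K$ minimize $K^2$ in its class $\mathfrak s$. Comparing $K$ with $K\pm2\Lambda\one_A$ gives $|K\cdot\one_A|\leq\Lambda(\one_A,\one_A)$, and the right side is the number of edges of $E$ leaving $A$. Also $K_v$ has the parity of the degree of $v$ in the enlarged graph. By Hakimi's theorem~\cite{Hakimi}, these conditions give an orientation in which in-degree minus out-degree is $K_v$ at each $v\neq r$. That is, $K=M\epsilon$ for some $\epsilon\in\{\pm1\}^E$. Write $\epsilon=\epsilon'+\epsilon''$, with $\epsilon''\in\ker M\otimes\Q$ and $\epsilon'$ orthogonal to $\ker M$. Then $K^2=|\epsilon'|^2$.

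On the trace of this surgery, take the $\mathrm{Spin}^c$ structure whose Chern class is $0$ on each $U_v$ and $\epsilon_e$ on $c_e$. After blowing down the $c_e$ it has Chern class $K$, so it restricts to $\mathfrak s$. Replacing the two-handles on the $U_v$ by one-handles gives another four-manifold $X'$ with boundary $Y$. It is negative definite, with $H_1(X')=0$ and $H_2(X')=\ker M$. Our $\mathrm{Spin}^c$ structure is torsion on the intermediate $\#^\ell S^1\times S^2$, so it induces one on $X'$, with $c_1^2=-|\epsilon''|^2$. Applying~\cite[Theorem 9.6]{OSAbs} to $X'$, we get
\[
4d(Y,\mathfrak s)\geq-|\epsilon''|^2+|E|-\ell=|\epsilon'|^2-\ell=K^2-\ell .
\]
Together with~\eqref{eq:ineq}, this proves sharpness.
\end{proof}

\begin{prop}\label{prop:large}
For any signed $G$, every sufficiently large integral framing on $L(G)$ is sharp and yields an $L$-space.
\end{prop}

\begin{proof}
Take $m_v\geq1$ and $n_e,n'_e\geq2$. Form a positive planar graph $G'$ as follows. Replace each negative edge $e=uv$ by two new vertices $u',u''$ of weight zero, with edges $uu'$ and $u'u''$, with $n_e-2$ edges $u'v$, and with $n'_e-1$ edges $u''v$. By Lemma~\ref{lem:moves}(3),(4), this network reduces to a single edge of conductance~\eqref{eq:gadget}. So the surgered manifold is $Y=Y(G',m)$, which is an $L$-space.

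The contribution of $e$ to the linking form of $L(G)$ is
\begin{multline*}
\delta_e^2+2\delta_ep_e+n_ep_e^2-2p_eq_e+n'_eq_e^2\\
=(\delta_e+p_e)^2+(p_e-q_e)^2+(n_e-2)p_e^2+(n'_e-1)q_e^2 .
\end{multline*}
The substitution $x_{u'}=x_v-p_e$, $x_{u''}=x_v-q_e$ therefore identifies this form with $\Lambda(G',m)$. In particular, the sum over all classes of the right side of~\eqref{eq:sharp} is the same for $L(G)$ and $L(G')$. By Proposition~\ref{prop:nonneg}, this sum is $\sum_{\mathfrak s}d(Y,\mathfrak s)$. Since~\eqref{eq:ineq} holds for $L(G)$ in each class, equality must hold in each class.
\end{proof}

\section{Lattice homology}\label{sec:lattice}

We recall the definition in the form used in~\cite{OSS}. Let $\Lambda$ be a symmetric integer matrix indexed by a set $I$ of size $\ell$, and let $e_i$ be the standard basis of $\Z^I$. For $K$ characteristic and $B\subset I$, put
\[
f_K(x)=\tfrac12\big(K\cdot x+\Lambda(x,x)\big),\qquad
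g(K,B)=\min_{A\subset B}f_K(\one_A).
\]
Let $\LC(\Lambda)$ be the direct product of copies of $\F[[U]]$ indexed by the pairs $[K,B]$, with differential
\begin{equation}\label{eq:boundary}
\partial[K,B]=\sum_{i\in B}\Big(U^{a_i}[K,B-i]+U^{b_i}[K+2\Lambda e_i,B-i]\Big),
\end{equation}
where
\begin{align*}
a_i&=g(K,B-i)-g(K,B),\\
b_i&=f_K(e_i)+g(K+2\Lambda e_i,B-i)-g(K,B).
\end{align*}
Its homology is $\LH(\Lambda)$.

Suppose that $\Lambda$ is non-singular, and fix $K$. Identify $[K+2\Lambda x,B]$ with the cube $x+[0,1]^B\subset\R^I$. Define the \emph{weight} $\mu(c)$ of a cube $c$ to be the minimum of $f=f_K$ on its vertices. On the summand belonging to the class of $K$, the differential becomes
\[
\partial c=\sum_{c'\text{ a facet of }c}U^{\mu(c')-\mu(c)}c' .
\]
This formula defines a complex $\LC(f)$ for any function $f\colon\Z^I\to\Z$. Its reduction $\widehat\LC(f)$ modulo $U$ splits according to weight.

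\subsection{Submodular functions}
Order $\Z^I$ coordinatewise, and write $\wedge,\vee$ for the coordinatewise minimum and maximum. For the rest of this section, $f\colon\Z^I\to\Z$ has finite sublevel sets and is \emph{submodular}:
\begin{equation}\label{eq:sub}
f(x\wedge y)+f(x\vee y)\leq f(x)+f(y).
\end{equation}
The function $f_K$ is submodular when the off-diagonal entries of $\Lambda$ are non-positive, as they are for a positive graph. It has finite sublevel sets when $\Lambda$ is positive definite.

By~\eqref{eq:sub}, the minimizers of $f$ on a cube, on an orthant, or on all of $\Z^I$ are closed under $\wedge$. So there is a least minimizer. Put
\[
O_y=\{x : x\geq y-\one_I\},
\]
and call $y$ \emph{stable} if it is the least minimizer of $f$ on $O_y$. By~\eqref{eq:sub}, this is equivalent to the two conditions
\[
f(x)\geq f(y)\ \text{ for all }x\geq y,\qquad
f(y-\one_A)>f(y)\ \text{ for all }A\neq\emptyset .
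\]
Thus $y$ is stable for $f_K$ exactly when $K+2\Lambda y$ is a stable vector. The least global minimizer is always stable.

\begin{lemma}\label{lem:depth}
Let $W$ be a finite set, and let $\phi\colon2^W\to\Z$ be submodular, with $\phi(\emptyset)=0$ and $\phi\geq-h$. Let $E(\phi)$ be the complex with basis
\[
\{A\subset W:\ \phi(A')\geq0\text{ for all }A'\subset A\},
\]
graded by $|A|$, with $\partial A=\sum_{i\in A}(A-i)$. Then its homology vanishes in degrees less than $|W|-h$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being clear. If $\phi\geq0$ and $W\neq\emptyset$, the basis consists of all subsets and the complex is acyclic. Otherwise the least minimizer of $\phi$ is non-empty; choose an element $i$ of it. The restriction $\phi'$ of $\phi$ to subsets of $W-i$ then satisfies $\phi'\geq-(h-1)$. So the subcomplex $E(\phi')$ has no homology below degree $|W|-h$.

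The quotient is spanned by the basis elements containing $i$, and it is zero if $\phi(\{i\})<0$. If $\phi(\{i\})\geq0$, it is $E(\phi'')$ shifted up by one, where
\[
\phi''(A)=\min\big(\phi(A),\phi(A\cup\{i\})\big),\qquad A\subset W-i .
\]
Minimizing over one variable preserves submodularity. Moreover $\phi''(\emptyset)=0$ and $\phi''\geq-h$. So the quotient also has no homology below degree $|W|-h$.
\end{proof}

\begin{prop}\label{prop:line}
Let $O$ be $\Z^I$ or an orthant $O_y$, and let $\mu_0$ be the minimum of $f$ on $O$. Consider the subcomplex of $\widehat\LC(f)$ spanned by the cubes with vertices in $O$. Its homology in weight $\mu_0+h$ vanishes in codimensions greater than $h$.
\end{prop}

\begin{proof}
There are finitely many cubes of weight $\mu_0+h$. Let $x(c)$ be the least minimizer of $f$ on such a cube $c$. A face $c'$ of the same weight has $x(c')\geq x(c)$. We may therefore filter the complex by $x(c)$, using a linear extension of the order on $\Z^I$.

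Fix $x$, and put $\phi(A)=f(x+\one_A)-f(x)$, so that $\phi\geq-h$. The cubes containing $x$ have the form $[x-\one_B,\,x+\one_A]$ with $A\cap B=\emptyset$. For $A'\subset A$ and $B'\subset B$, inequality~\eqref{eq:sub} gives
\[
f(x+\one_{A'}-\one_{B'})-f(x)\geq\phi(A')+\big(f(x-\one_{B'})-f(x)\big).
\]
It follows that $x$ is the least minimizer on this cube exactly when both of the following hold:
\begin{itemize}
\item $\phi(A')\geq0$ for all $A'\subset A$;
\item $f(x-\one_{B'})>f(x)$ for all non-empty $B'\subset B$.
\end{itemize}
The cube lies in $O$ exactly when $x-\one_B\in O$, which is again a condition on $B$ alone.

On the graded piece belonging to $x$, the differential removes one element from $A$ or from $B$. Filter once more, by $|B|$. Each admissible $B$ contributes the complex $E(\phi|_{I-B})$. By Lemma~\ref{lem:depth}, its homology lies in degrees $|A|\geq\ell-|B|-h$. These are the cubes of codimension at most $h$.
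\end{proof}

\begin{lemma}\label{lem:contract}
Suppose that $f(x)$ and $f(-x)$ each have only one stable point. Then the homology of $\widehat\LC(f)$ is one-dimensional, and lies in codimension $0$ and weight $\min f$.
\end{lemma}

\begin{proof}
Let $S_n$ be the union of the closed unit cubes \emph{centered} at the lattice points with $f\leq n$. Its cells are dual to the cubes of weight at most $n$. So the weight $n$ part of $\widehat\LC(f)$, graded by codimension, is the cochain complex of $(S_n,S_{n-1})$. It suffices to show that each non-empty $S_n$ is contractible.

By the nerve theorem, we may replace $S_n$ by the simplicial complex $N_n$ on $\{f\leq n\}$ whose simplices are the sets of diameter at most $1$ in the maximum norm. Say that $y$ is \emph{upward minimal} if $f(x)\geq f(y)$ for all $x\geq y$. For such $y$, inequality~\eqref{eq:sub} gives $f(x\wedge y)\leq f(x)$. So $x\mapsto x\wedge y$ is a simplicial self-map of $N_n$. The maps defined by two upward minimal points at distance at most $1$ are contiguous, and hence homotopic.

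Choose an upward minimal $y_0$ lying above every vertex of $N_n$; a minimizer of $f$ on a distant orthant will do. Its map is the identity. Inductively, let $y_{j+1}$ be the least minimizer on $O_{y_j}$. It is upward minimal. Since $f(y_{j+1}\wedge y_j)\leq f(y_{j+1})$, we have
\[
y_j-\one_I\leq y_{j+1}\leq y_j .
\]
The values $f(y_j)$ do not increase, so the sequence is eventually constant, at a stable point. By hypothesis, this is the least global minimizer $x_-$. Thus the identity of $N_n$ is homotopic to $x\mapsto x\wedge x_-$.

Applying this to $f(-x)$, the identity is also homotopic to $x\mapsto x\vee x_+$, where $x_+\geq x_-$ is the greatest global minimizer. The composite $x\mapsto(x\wedge x_-)\vee x_+$ is constant.
\end{proof}

\section{The spectral sequence for a planar graph}\label{sec:ss}

We state the facts we need from Heegaard Floer theory. Let $L=\bigcup_{i\in I}L_i$ be an oriented link in $S^3$, and write $L_B$ for the sublink indexed by $B$. For $s$ with $s_i\in\Z+\frac12\lk(L_i,L_{I-i})$, there is a complex $A^-(L,s)$, included in a Floer complex for $S^3$.

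\smallskip
\noindent\emph{$L$-space links}~\cite{Liu,GN,BG}. Suppose that all sufficiently large surgeries on $L$ are $L$-spaces. Then $A^-(L,s)$ has homology $\F[[U]]$, and the inclusion induces multiplication by a power $U^{H_L(s)}$. Sublinks have the same property. For $s_j\gg0$ one has $H_L(s)=H_{L_{I-j}}(s')$, where $s'_i=s_i-\frac12\lk(L_i,L_j)$.

\smallskip
\noindent\emph{Large surgeries}~\cite{MO,BG}. Fix $s$, let $\Lambda$ be a linking matrix with sufficiently large diagonal entries, and put $K=2s-\Lambda\one_I$. Then
\begin{equation}\label{eq:largesurg}
d\big(S^3_\Lambda(L),[K]\big)=\frac{K^2-\ell}{4}-2H_L(s).
\end{equation}

\noindent\emph{The link surgery formula}~\cite{MO}. For any integral framing $\Lambda$, the module $HF^-(S^3_\Lambda(L))$ is the homology of a complex
\[
\prod_{[K,B]}A^-\big(L_B,s(K,B)\big),\qquad s(K,B)=\tfrac12(K+\Lambda\one_B)\big|_B .
\]
The differential has a component from $[K,B]$ to $[K+2\Lambda\one_{N_-},\,B-N_+-N_-]$ for each pair of disjoint sets $N_\pm\subset B$. The components with $N_+\cup N_-=\{i\}$ are chain maps $\Phi_i^\pm$. Those for distinct indices commute up to homotopy, and $\Phi_i^+$ is compatible with the inclusions into complexes for $S^3$. When $B=\{i\}$, the map $\Phi_i^-$ induces $U^{H_{L_i}(s)+s}$, where $s=s(K,B)$.

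If $\Lambda$ is non-singular, with signature $\sigma$, the formula respects $\mathrm{Spin}^c$ structures and gradings. The absolute grading is the one in which the generator of the homology at $[K,\emptyset]$ has degree $(K^2-2\ell-3\sigma)/4$; see~\cite{ZemGeneral}.

\begin{prop}\label{prop:H}
For $L=L(G)$ and any framing,
\[
H_{L_B}(s(K,B))=-g(K,B).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:large}, large surgeries on $L$ are $L$-spaces. Fix $s$, take a large framing $\Lambda$, and put $K=2s-\Lambda\one_I$. We have $(K+2\Lambda x)^2=K^2+8f_K(x)$. So sharpness and~\eqref{eq:largesurg} give $H_L(s)=-\min_xf_K(x)$. Now
\[
f_K(x)=s\cdot x+\tfrac12\sum_i\Lambda_{ii}\,x_i(x_i-1)+\tfrac12\sum_{i\neq j}\Lambda_{ij}\,x_i(x_j-1).
\]
When the diagonal entries are large, the minimum is attained on $\{0,1\}^I$. Hence
\[
H_L(s)=\max_{A\subset I}\Big(\tfrac12\lk(L_A,L_{I-A})-s\cdot\one_A\Big).
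\]
Letting coordinates of $s$ tend to $+\infty$ gives the same formula for every sublink $L_B$, with $B$ in place of $I$. Finally, for any framing and any $A\subset B$,
\[
\tfrac12\lk(L_A,L_{B-A})-s(K,B)\cdot\one_A=-f_K(\one_A). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:model}
Let $\Lambda=\Lambda(G,m)$. The module $\LC(\Lambda)$ carries a differential
\[
D=\partial+D_2+D_3+\cdots+D_\ell
\]
with homology $HF^-(Y(G,m))$, where $D_j$ lowers $|B|$ by $j$.

Suppose that $\Lambda$ is non-singular. Then the summand $\LC(f_K)$ computes $HF^-$ in the $\mathrm{Spin}^c$ structure $[K]$, with grading
\begin{equation}\label{eq:grading}
\gr(c)=\frac{K^2-2\ell-3\sigma}{4}+2\mu(c)+\dim c .
\end{equation}
Moreover, $D_j=0$ for $j$ even, and $D_{2k+1}c$ is a sum of terms $U^{\mu(c')-\mu(c)-k}c'$, where $c'$ is a face of $c$ with $\dim c'=\dim c-2k-1$.
\end{theorem}

\begin{proof}
Apply the link surgery formula to $L(G)$. Each factor is the completion of a graded complex of free $\F[U]$-modules, bounded above, with homology $\F[U]$. It is therefore homotopy equivalent to $\F[[U]]$. The filtration by $|B|$ is finite, so the homological perturbation lemma transfers the differential to $\LC(\Lambda)$. The transferred differential is built from composites of the original components, so it takes a cube to a combination of its faces. Its first term is induced by the maps $\Phi_i^\pm$.

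By Proposition~\ref{prop:H}, $\Phi_i^+$ induces $U^{g(K,B-i)-g(K,B)}=U^{a_i}$. To compute $\Phi_i^-$, compare two routes from $[K,B]$ to $[K+2\Lambda e_i,\emptyset]$. On the first route, apply $\Phi_j^+$ for all $j\in B-i$, and then $\Phi_i^-$. Since $s(K,\{i\})=f_K(e_i)$, the total exponent of $U$ is
\[
\big(g(K,\{i\})-g(K,B)\big)+\big(f_K(e_i)-g(K,\{i\})\big)=f_K(e_i)-g(K,B).
\]
On the second route, apply $\Phi_i^-$ first. The remaining maps contribute the exponent $-g(K+2\Lambda e_i,B-i)$. The two routes agree on homology, so $\Phi_i^-$ induces $U^{b_i}$. Thus the first term is $\partial$.

For non-singular $\Lambda$, formula~\eqref{eq:grading} holds on vertices. It follows for all cubes because $\partial$ has degree $-1$. The form of the $D_j$ is then forced by their degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The presentation exists by Proposition~\ref{prop:all}. Filter the complex of Theorem~\ref{thm:model} by $|B|$. This filtration is finite, and its spectral sequence has $(E^1,d^1)=(\LC(\Lambda),\partial)$.
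\end{proof}

\section{Positive graphs}\label{sec:positive}

In this section $G$ is positive and $\Lambda$ is non-singular, so each $f_K$ is submodular. Let $\widehat D$ be the reduction of $D$ modulo $U$. The complex $(\widehat\LC(f_K),\widehat D)$ computes $\HFa(Y,[K])$. By Theorem~\ref{thm:model}, $\widehat D$ does not decrease weight, and its weight-preserving part is the reduction of $\partial$.

When $\Lambda$ is positive definite, \eqref{eq:grading} reads
\begin{equation}\label{eq:defgrading}
\gr(c)=\frac{K^2-\ell}{4}+2\mu(c)-\codim c .
\end{equation}
There are then finitely many cubes in each degree, so the spectral sequence of the weight filtration converges.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $K\in\mathfrak s$ minimizing $K^2$, so that $\min f_K=0$. By Proposition~\ref{prop:line}, the homology of the associated graded complex in weight $h\geq0$ lies in codimension at most $h$. By~\eqref{eq:defgrading}, it lies in degrees at least $(K^2-\ell)/4+h$. Hence $\HFa(Y,\mathfrak s)$ vanishes below degree $(K^2-\ell)/4$.

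A non-torsion element of $HF^-(Y,\mathfrak s)$ of maximal degree is not divisible by $U$. It therefore has non-zero image in $\HFa(Y,\mathfrak s)$, and $d(Y,\mathfrak s)\geq(K^2-\ell)/4$. The reverse inequality is~\eqref{eq:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lspace}]
Every class contains a stable vector, so $N\geq\det\Lambda$. If equality holds, then $f_K$ has just one stable point for every $K$. Since $f_{-K}(x)=f_K(-x)$, Lemma~\ref{lem:contract} applies. It gives $\dim\HFa(Y,[K])\leq1$ for all $K$, so $Y$ is an $L$-space.

It remains to prove that $N\leq\dim\HFa(Y)$. Fix $f=f_K$ and a stable point $y$. Let $z_y$ be the sum of the $\ell$-dimensional cubes in $O_y$ of weight $f(y)$. Every minimizer of $f$ on $O_y$ is $\geq y$, and so lies in the interior of the orthant. Hence each $(\ell-1)$-cube in $O_y$ of weight $f(y)$ is a facet of exactly two terms of $z_y$. It follows that $\widehat Dz_y$ lies in the subcomplex $C_y$ spanned by the cubes in $O_y$ of weight greater than $f(y)$.

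Apply Proposition~\ref{prop:line} to $O_y$. Together with~\eqref{eq:defgrading}, it shows that $(C_y,\widehat D)$ has no homology below degree $\gr(z_y)+1$. So $\widehat Dz_y=\widehat Dw_y$ for some $w_y\in C_y$ of degree $\gr(z_y)$. By~\eqref{eq:defgrading}, each cube in $w_y$ has positive codimension. Thus $z_y+w_y$ is a cycle whose $\ell$-dimensional part is $z_y$.

The chains $z_y$ are linearly independent. Indeed, the cube $[y-\one_I,y]$ occurs in $z_y$. If it occurs in $z_{y'}$, then $y$ minimizes $f$ on $O_{y'}$, so $y'\leq y$. Finally, a boundary has no $\ell$-dimensional part. The cycles $z_y+w_y$ are therefore independent in homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $S$ be the set of vertices of negative weight, and $T$ its complement. The form $\Lambda$ is positive definite on $\Z^T$. Indeed, it is non-negative there, and a vector of square zero would be locally constant on $G$ and supported on components with all weights zero, hence in $\ker\Lambda$.

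Fix $f=f_K$. For a cube $c\subset\R^S$, define
\[
F_c(x)=\min\{f(z,x): z\text{ a vertex of }c\},\qquad x\in\Z^T .
\]
This function is submodular and has finite sublevel sets. We claim that its only stable point is its least global minimizer $x_0$.

Suppose that $y\neq x_0$ is stable. Then $F_c(x_0\wedge y)\leq F_c(x_0)$, so $x_0\leq y$. Let $k+1$ be the largest coordinate of $y-x_0$, attained on the set $A\subset T$. If $k=0$, then $y-\one_A=x_0$, which contradicts stability. If $k\geq1$, choose $p=(z,y)$ and $q=(z',x_0)$ realizing $F_c(y)$ and $F_c(x_0)$. The vector $w=p-q-\one_A$ equals $k$ on $A$, and is at most $k$ elsewhere. Therefore
\begin{multline*}
f(p)+f(q)-f(p-\one_A)-f(q+\one_A)=\Lambda(\one_A,w)\\
=k\sum_{u\in A}m_u+\sum_{\substack{e=uv\\u\in A,\ v\notin A}}(k-w_v)\geq0 .
\end{multline*}
As $F_c(x_0+\one_A)\geq F_c(x_0)$, this gives $F_c(y-\one_A)\leq F_c(y)$, again a contradiction. The claim follows. It also applies to $F_c(-x)$, upon replacing $K$ by $-K$ and $c$ by $-c$.

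Filter $(\LC(f),D)$ by the dimension of the $\R^S$ factor of a cube. Let $C_c$ be the graded piece belonging to $c$, and put $\bar\mu(c)=\min F_c$. By Lemma~\ref{lem:contract}, $C_c/U$ has one-dimensional homology. The perturbation lemma, which converges $U$-adically, shows that $C_c$ is homotopy equivalent to $\F[[U]]$. A generator is represented by a homogeneous cycle whose top-dimensional part is non-zero modulo $U$ and has weight $\bar\mu(c)$ there. This part is killed by the $\R^T$ component of $\partial$, so it must be
\[
\sum_{c''}U^{\mu(c\times c'')-\bar\mu(c)}\;c\times c'',
\]
summed over all top-dimensional cubes $c''$ of $\R^T$. A homology class in $C_c$ is determined by its top-dimensional part. Hence, for a facet $c'$ of $c$, the induced map from $C_c$ to $C_{c'}$ is multiplication by $U^{\bar\mu(c')-\bar\mu(c)}$.

Applying the perturbation lemma once more, we obtain an equivalent complex with one generator for each cube of $\R^S$. Its components that lower dimension by one have just been computed. Those that lower dimension by two vanish by parity of the grading. There are no others, since $|S|\leq2$. This graded complex does not depend on the $D_j$. The same reduction applies to $(\LC(f),\partial)$, so the two homologies agree.
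\end{proof}

\subsection{An example}
Let $G$ consist of two vertices, of weights $-2$ and $7$, joined by three positive edges. Then
\[
\Lambda=\begin{pmatrix}1&-3\\-3&10\end{pmatrix}.
\]
Take $K=(-1,2)$, and put $a=x_1-3x_2$ and $b=x_2$. Then
\[
f_K=\tfrac12\big(a(a-1)+b(b-1)\big),
\]
whose minimizers are $(0,0)$, $(1,0)$, $(3,1)$ and $(4,1)$. Both $(0,0)$ and $(3,1)$ are stable, while $\det\Lambda=1$ and $K^2=2$. So $Y(G,m)$ is a homology sphere with $d=0$ which is not an $L$-space.

As a check, blowing down the first component identifies $Y(G,m)$ with $(+1)$-surgery on the left-handed trefoil. For this manifold $\HFa$ has rank two in degree $0$ and rank one in degree $1$~\cite{OSAbs}. The two classes in degree $0$ are the cycles attached to our two stable points.

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Chainmail links and $L$-spaces}, arXiv:2306.10918.

\bibitem{BG} M.~Borodzik and E.~Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, Indiana Univ. Math. J. 67 (2018).

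\bibitem{GN} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem{Greene} J.~E.~Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013).

\bibitem{Hakimi} S.~L.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. 279 (1965).

\bibitem{KNS} A.~Kubasch, A.~N\'emethi and G.~Schefler, \emph{Structural properties of the lattice cohomology of curve singularities}, preprint (2024).

\bibitem{Lickorish} W.~B.~R.~Lickorish, \emph{A finite set of generators for the homeotopy group of a $2$-manifold}, Proc. Cambridge Philos. Soc. 60 (1964).

\bibitem{Liu} Y.~Liu, \emph{$L$-space surgeries on links}, Quantum Topol. 8 (2017).

\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{MOT} C.~Manolescu, P.~Ozsv\'ath and D.~Thurston, \emph{Grid diagrams and Heegaard Floer invariants}, arXiv:0910.0078.

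\bibitem{MP} S.~Matveev and M.~Polyak, \emph{A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. 160 (1994).

\bibitem{Murota} K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem{NemLattice} A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{NemLspace} A.~N\'emethi, \emph{Links of rational singularities, $L$-spaces and LO fundamental groups}, Invent. Math. 210 (2017).

\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{A spectral sequence on lattice homology}, Quantum Topol. 5 (2014).

\bibitem{OSAbs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSPlumb} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

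\bibitem{OSDouble} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{OSUnknot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knots with unknotting number one and Heegaard Floer homology}, Topology 44 (2005).

\bibitem{SW} S.~Sarkar and J.~Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010).

\bibitem{ZemLattice} I.~Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\bibitem{ZemGeneral} I.~Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\end{thebibliography}

\end{document}
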